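\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cb}{{\rm cb}}
\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Zdb}{{\mathbb Z}}
\newcommand{\Edb}{{\mathbb E}}
\newcommand{\Pdb}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title{Real isomorphisms of complex operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher showed that complex operator spaces which are real linearly completely isometric differ only by the conjugation of a direct summand. We show that this remains true, up to complete isomorphism, for real complete isomorphisms of any distortion $K<2$. It fails at $K=2$: there are continuum many separable complex operator spaces at mutual real distance $2$, no two of which are related in this way. We also find the exact order of the best constant in the classification at both ends of the range. As $K\uparrow 2$ it is $(\log\frac{1}{2-K})^{1/2}(\log\log\frac{1}{2-K})^{1/4}$.
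\end{abstract}

\maketitle

\section{Introduction}

Operator spaces can be studied over either scalar field. The real theory goes back to Ruan \cite{ROnr,RComp}, and has been developed in \cite{Sharma,B,BCK,BR} among other places. Every complex operator space is also a real one, and a basic question is how much of the complex structure the real operator space remembers.

Blecher answered this in the completely isometric setting \cite[Theorem 3.4]{B}. Suppose that a complex operator space $X$ has a second complex operator space structure with the same matrix norms. Then $X=X_+\oplus^\infty X_-$, where the two scalar multiplications agree on $X_+$ and are conjugate on $X_-$. Blecher and Russell revisit this classification and carry it over to operator systems in \cite[Section 4]{BR}. The conjugation cannot be omitted, since a complex space need not even be isomorphic to its conjugate \cite{Bou,Kal} (see also \cite[Section 2]{BCK}).

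Blecher's proof uses the operator space centralizer, so it needs the two sequences of matrix norms to be equal. Our goal is to find exactly how far this hypothesis can be relaxed. For nonzero complex operator spaces $X,Y$ put
$$s(X,Y)=\inf\,\max\big\{d_{\cb}(X,\,X_+\oplus^\infty X_-),\ d_{\cb}(Y,\,X_+\oplus^\infty\overline{X_-})\big\}.$$
Here $d_{\cb}$ is the complex completely bounded Banach--Mazur distance, and the infimum is over all complex operator spaces $X_+,X_-$, possibly zero. The {\em distortion} of a real linear complete isomorphism $T$ is $\|T\|_{\cb}\|T^{-1}\|_{\cb}$. Let $\Phi(K)$ be the supremum of $s(X,Y)$ over all pairs admitting such a $T:X\to Y$ of distortion at most $K$. Blecher's theorem gives $\Phi(1)=1$. Our main result is that
\begin{equation}\label{main1}
\Phi(K)<\infty\quad\text{if and only if}\quad K<2,
\end{equation}
that $\Phi(K)-1\asymp K-1$ as $K\downarrow1$, and that
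\begin{equation}\label{main2}
\Phi(K)\asymp\Big(\log\frac1{2-K}\Big)^{1/2}\Big(\log\log\frac1{2-K}\Big)^{1/4}\qquad\text{as } K\uparrow2 .
\end{equation}

Section \ref{split} constructs the splitting for $K<2$ by an explicit formula, treats $K$ near $1$, and recovers Blecher's classification. Section \ref{size} proves the upper estimate in (\ref{main2}). Section \ref{model} shows that this estimate is attained in certain finite dimensional modules. In Section \ref{ex} we turn these modules into operator spaces which have essentially only one splitting. This gives the lower estimate in (\ref{main2}), and the counterexamples at $K=2$.

The form of (\ref{main1}) recalls the Amir--Cambern theorem on isomorphisms of spaces of continuous functions \cite{Amir,Cam}; see \cite{Beh} and \cite{RR} for vector valued and noncommutative versions of that theorem. The closest isomorphic results on complex structures that we know of are for Banach spaces, and are due to Ferenczi and his coauthors \cite{F,FG,CF}. For example, two complex structures $J_1,J_2$ on a real Banach space are equivalent if $\|J_1-J_2\|<2$ (see \cite[Section 3.1]{CF} for more general statements). Such hypotheses say that the two operators are close. Ours says only that the norms are close, and allows for instance $J_2=-J_1$. From those papers we take the use of $J_1+J_2$ as an intertwiner, the identity $(J_1+J_2)^2+(J_1-J_2)^2=-4I$, and the device of correcting an operator by a binomial series. Our examples are spaces of James type \cite{James,CL}, combined with the classical idea of describing an algebra by finitely many invariant subspaces \cite{Bre}.

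Our notation follows \cite{BLM,B}. All operator spaces are complete, and maps act entrywise on matrices. The conjugate space $\bar X$ has the matrix norms of $X$ and the conjugate scalar multiplication. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ for an absolute constant $C$, and $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$. Throughout, $(S_t)_{t\ge0}$ is the simple random walk on $\Zdb$ started at $0$.

A real linear map $T$ between complex spaces is uniquely a sum $a+b$ with $a$ complex linear and $b$ conjugate linear, namely $a=\frac12(T-iTi)$ and $b=\frac12(T+iTi)$. The following is essentially the only fact about operator spaces that we need. It is a form of the identity $X_c=X\oplus^\infty\bar X$ from \cite[Section 5]{B}.

\begin{proposition}\label{ab}
Let $T=a+b:X\to Y$ be a real linear map between complex operator spaces. If $\|T\|_{\cb}\le\kappa$ then
\begin{equation}\label{key}
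\|ax+by\|\le\kappa\max\{\|x\|,\|y\|\}
\end{equation}
for all $n$ and $x,y\in M_n(X)$. Conversely, if $Y$ is a minimal operator space and {\rm (\ref{key})} holds for $x,y\in X$, then $\|T\|_{\cb}\le\kappa$.
\end{proposition}

\begin{proof}
The matrix $e=\frac12\left[\begin{smallmatrix}1&-i\\ i&1\end{smallmatrix}\right]$ and its entrywise conjugate $\bar e$ are complementary rank one projections. Hence $z=e\otimes x+\bar e\otimes y$ has norm $\max\{\|x\|,\|y\|\}$. Since $Tz=e\otimes(ax+by)+\bar e\otimes(bx+ay)$, we obtain (\ref{key}).

For the converse, $T$ is the real complete isometry $x\mapsto(x,\bar x)\in X\oplus^\infty\bar X$, followed by the complex linear map $(x,\bar y)\mapsto ax+by$. The latter has norm at most $\kappa$, and its norm and cb norm agree because $Y$ is minimal.
\end{proof}

\section{Splitting a real isomorphism}\label{split}

In this section and the next, $T:X\to Y$ is a real complete isomorphism of distortion at most $K<2$ between complex operator spaces. We scale $T$ so that $\|T\|_{\cb}$ and $\|T^{-1}\|_{\cb}$ are at most $\kappa=\sqrt K$.

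On $Z=X\oplus^\infty Y$ the map $(x,y)\mapsto(T^{-1}y,Tx)$ has square $I$ and cb norm at most $\kappa$. Write it as $a+b$ as above. Then $a$ and $b$ map each of $X,Y$ into the other, and satisfy (\ref{key}). The linear and conjugate linear parts of the equation $(a+b)^2=I$ are
$$a^2+b^2=I,\qquad ab=-ba .$$
Put $p=a^2$ and $q=b^2=I-p$. These are complex linear, leave $X$ and $Y$ invariant, and commute with $a$ and $b$.

By (\ref{key}), each real functional $g$ on $M_r(Z)$ satisfies $\|ga\|+\|gb\|\le\kappa\|g\|$. Fix a real functional $f$ of norm at most $1$ on some $M_r(Z)$, and set
$$U(j+k,\,j-k)=2^{(j+k)/2}\,\|fa^jb^k\|,\qquad j,k\ge0 .$$
Since $a$ and $b$ anticommute,
\begin{equation}\label{super}
\tfrac12\big(U(t+1,y+1)+U(t+1,y-1)\big)\le (K/2)^{1/2}\,U(t,y).
\end{equation}
Thus $U(t,S_t)$ is a supermartingale, with expectation at most $(K/2)^{t/2}$. The last bound says that
\begin{equation}\label{binom}
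\sum_{j=0}^t\binom tj\|fa^jb^{t-j}\|\le\kappa^t .
\end{equation}
Take $t=2n$, keep the terms with $j$ even, and let $f$ and $r$ vary. For real $c_j$ we obtain
\begin{equation}\label{poly}
\Big\|\sum_{j=0}^nc_j\,p^jq^{n-j}\Big\|_{\cb}\le K^n\max_j\,|c_j|\binom{2n}{2j}^{-1}.
\end{equation}
In particular $\|p-q\|_{\cb}\le K$.

\begin{lemma}\label{powers}
We have $\|(4pq)^m\|_{\cb}\lesssim(K/2)^{3m}$ for $m\ge0$.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$. Applying (\ref{poly}) to $(pq)^m(p+q)^m$ gives
$$\|(pq)^m\|_{\cb}\le K^{3m}\max_{0\le l\le m}\rho_l,\qquad \rho_l=\binom ml\binom{6m}{2m+2l}^{-1}=\rho_{m-l}.$$
Suppose that $l<m$ and $t=2l+1-m\ge0$, and put $u=t/(m+1)$. Since $3m\ge2(m+1)$,
$$\frac{\rho_{l+1}}{\rho_l}=\frac{m+1-t}{m+1+t}\cdot\frac{3m+t}{3m-t}\cdot\frac{3m+1+t}{3m+1-t}\le\frac{1-u}{1+u}\Big(\frac{1+u/2}{1-u/2}\Big)^2\le1 .$$
So the maximum is attained at $l=\lfloor m/2\rfloor$, where $\rho_l\asymp2^{-5m}$ by Stirling's formula.
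\end{proof}

By the lemma, the series
\begin{equation}\label{series}
\Theta=(p-q)\sum_{m\ge0}\binom{2m}m(pq)^m,\qquad \Gamma=\sum_{m\ge0}\frac1{m+1}\binom{2m}m(pq)^m
\end{equation}
converge absolutely in cb norm. Since $\binom{2m}{m}\lesssim4^m(m+1)^{-1/2}$, we have $\|\Theta\|_{\cb}\lesssim(2-K)^{-1}$ and $\|\Gamma\|_{\cb}\lesssim1$.

\begin{theorem}\label{thsplit}
Let $T:X\to Y$ be a real complete isomorphism of distortion at most $K<2$ between complex operator spaces. There are decompositions $X=X_+\oplus X_-$ and $Y=Y_+\oplus Y_-$, given by completely bounded complex linear idempotents, such that:
\begin{enumerate}
\item $T(X_\pm)=Y_\pm$;
\item the complex linear part of $T$ is a complete isomorphism of $X_+$ onto $Y_+$;
\item the conjugate linear part of $T$ is a complete isomorphism of $X_-$ onto $Y_-$.
\end{enumerate}
The distortions in {\rm (2)} and {\rm (3)} are bounded by an absolute constant. Moreover
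\begin{equation}\label{sbound}
s(X,Y)\le K\,\|\Gamma\|_{\cb}\,\frac{1+\|\Theta\|_{\cb}}2 ,
\end{equation}
and so $\Phi(K)<\infty$.
\end{theorem}

\begin{proof}
The scalar series corresponding to the sums in (\ref{series}) represent $(1-4z)^{-1/2}$ and $2/(1+\sqrt{1-4z})$. Since $(p-q)^2=I-4pq$, multiplication of power series gives
$$\Theta^2=I,\qquad \Gamma\,\big(I+(p-q)\Theta\big)=2I .$$
Thus $P_\pm=\frac12(I\pm\Theta)$ are complementary complex linear idempotents, and
\begin{equation}\label{inv}
\Gamma pP_+=P_+,\qquad\Gamma qP_-=P_- .
\end{equation}
The maps $P_\pm$ and $\Gamma$ leave $X$ and $Y$ invariant. They commute with $a$ and $b$, because the series have real coefficients. Put $X_\pm=P_\pm X$ and $Y_\pm=P_\pm Y$. Then (1) is clear. By (\ref{inv}), $a:X_+\to Y_+$ has inverse $\Gamma a$, and $b:X_-\to Y_-$ has inverse $\Gamma b$. Both distortions are at most $K\|\Gamma\|_{\cb}$.

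The map $X_+\oplus^\infty X_-\to X$ taking $(x,x')$ to $x+x'=\Gamma(a(ax)+b(bx'))$ has cb norm at most $K\|\Gamma\|_{\cb}$, by (\ref{key}). Its inverse is $(P_+,P_-)$. The complex linear map $X_+\oplus^\infty\overline{X_-}\to Y$ taking $(x,\overline{x'})$ to $ax+bx'$ has cb norm at most $\kappa$. Its inverse is $y\mapsto(\Gamma aP_+y,\overline{\Gamma bP_-y})$. These two isomorphisms give (\ref{sbound}).
\end{proof}

\begin{corollary}\label{near1}
For $K$ close to $1$ we have $\Phi(K)-1\asymp K-1$, and
$$\|T-(aP_++bP_-)|_X\|_{\cb}\lesssim K-1 .$$
If $K=1$ then $X=X_+\oplus^\infty X_-$ completely isometrically, and $T$ is complex linear on $X_+$ and conjugate linear on $X_-$.
\end{corollary}

\begin{proof}
For $0<j<n$ we have $\binom{2n}{2j}\ge\binom nj^2\ge n\binom{n-2}{j-1}$. So (\ref{poly}) applied to $pq(p+q)^{n-2}$ gives $\|pq\|_{\cb}\le K^n/n$ for $n\ge2$. By (\ref{binom}), $p^nb$ and $q^na$ have cb norm at most $\kappa^{2n+1}/(2n+1)$.

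If $K>1$ is close to $1$, take $n=\lceil1/\log K\rceil$. Then all three norms are $O(K-1)$. Hence $\|\Gamma\|_{\cb}$ and $\|\Theta\|_{\cb}$ are at most $1+O(K-1)$, and so is $\Phi(K)$ by (\ref{sbound}). Also $\|\Gamma^n\|_{\cb}\lesssim1$, so $bP_+=\Gamma^np^nbP_+$ and $aP_-=\Gamma^nq^naP_-$ have cb norm $O(K-1)$. This is the displayed estimate. If $K=1$, letting $n\to\infty$ gives $\Gamma=I$, $\Theta=p-q$ and $bP_+=aP_-=0$. The isomorphisms in the last proof are then complete isometries.

For the lower bound let $X={\rm Min}(\ell^\infty_2)$ and $Y={\rm Min}(\ell^r_2)$, where $r\ge2$ and $2^{1/r}=K$. Their Banach--Mazur distance is $K$, since $d(\ell^\infty_2,\ell^2_2)=\sqrt2$, and the identity has distortion $K$. A two dimensional space $X_+\oplus^\infty\overline{X_-}$ is isometric to $X_+\oplus^\infty X_-$ or to its conjugate. As $X\cong\bar X$, it follows that $K\le s(X,Y)^2$. So $\Phi(K)\ge\sqrt K$.
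\end{proof}

{\bf Remarks.} 1)\ The case $K=1$, with $T$ the identity map between two complex structures, is the classification in \cite[Theorem 3.4]{B}.

2)\ The case $n=1$ of (\ref{key}) uses only $2\times2$ matrices. So if $T$ merely has distortion less than $2$ as a map $M_2(X)\to M_2(Y)$, the same proof splits $X$ and $Y$ as Banach spaces.

\section{The size of the splitting}\label{size}

In this section and the next we assume that $\delta=2-K>0$ is smaller than a suitable absolute constant, and we write
$$N=\log(1/\delta),\qquad\Psi=N^{1/2}(\log N)^{1/4}.$$
Lemma \ref{powers} used the supermartingale $U(t,S_t)$ at one time only. For the sharp bound we use all times together, through the following form of the domination principle of potential theory.

\begin{lemma}\label{dom}
Let $(\xi_n)_{n\ge0}$ be a Markov chain taking finitely many values at each time, and let $V_n=v_n(\xi_n)$ be a nonnegative supermartingale for its filtration. Let $\mu_n$, $n\ge1$, be nonnegative functions, and suppose that
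$$G_n(x):=\sum_{k=1}^n\Edb[\mu_k(\xi_k)\mid\xi_n=x]\le C\qquad\text{whenever }\mu_n(x)>0 .$$
Then $\sum_{n\ge1}\Edb[\mu_n(\xi_n)V_n]\le C\,\Edb V_0$.
\end{lemma}

\begin{proof}
Put $G_0=0$ and $\psi_n=\max\{C-G_n(\xi_n),0\}$. By the Markov property, $G_n(\xi_n)=\mu_n(\xi_n)+\Edb[G_{n-1}(\xi_{n-1})\mid\xi_n]$. Hence
$$\psi_n+\mu_n(\xi_n)\le\Edb[\psi_{n-1}\mid\xi_n].$$
Indeed this follows from the hypothesis where $\mu_n(\xi_n)>0$, and from Jensen's inequality elsewhere. Multiplying by $V_n$ and taking expectations,
$$\Edb[\psi_nV_n]+\Edb[\mu_n(\xi_n)V_n]\le\Edb[\psi_{n-1}V_n]\le\Edb[\psi_{n-1}V_{n-1}].$$
Now sum over $n$.
\end{proof}

\begin{theorem}\label{upper}
We have $\|\Theta\|_{\cb}\lesssim\Psi$, and hence $\Phi(K)\lesssim\Psi$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by (\ref{sbound}). Define $L>0$ by $e^{L^2/2}=\Psi$. Then $L$ is large, $L\asymp\sqrt{\log N}$, and $NLe^{-L^2}\asymp1$. Put $n_0=\lceil L^5\rceil$ and $n_1=\lceil\delta^{-2}\rceil$.

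Let $\beta_n(x)=\Pdb(S_n=x)$. Stirling's formula gives the standard estimate
\begin{equation}\label{llt}
\beta_n(x)\lesssim n^{-1/2}e^{-x^2/2n}\qquad(n\ge1,\ x\in\Zdb),
\end{equation}
and also the reverse estimate if $x\equiv n$ mod $2$ and $|x|\le n^{3/4}$. Therefore
\begin{equation}\label{ratio}
\beta_n(x)\lesssim\Psi\,\beta_{2n}(2x)\qquad\text{if } n\ge n_0,\ |x|\le(L+2/L)\sqrt n .
\end{equation}
Let $\xi_n=S_{2n}/2$ and $V_n=U(2n,2\xi_n)$. By (\ref{super}), $V_n$ is a supermartingale with $V_0\le1$. For $|x|\le n$ with $x\equiv n$ mod $2$, put $\pi_{n,x}=(2p)^{(n+x)/2}(2q)^{(n-x)/2}$. Then
\begin{equation}\label{pi}
\pi_{n,x}=\tfrac12(\pi_{n+1,x+1}+\pi_{n+1,x-1}),\qquad\|f\pi_{n,x}\|=U(2n,2x).
\end{equation}

Let $B_n=\sum_x{\rm sgn}(x)\beta_n(x)\pi_{n,x}$. By (\ref{pi}), $B_{2m+1}-B_{2m}=\binom{2m}m(pq)^m(p-q)$ and $B_{2m+2}=B_{2m+1}$. So the $B_n$ are the partial sums of $\Theta$, and Lemma \ref{powers} gives
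$$\|B_{n_0}\|_{\cb}\lesssim n_0\lesssim\Psi,\qquad\|\Theta-B_{n_1}\|_{\cb}\lesssim\delta^{-1}e^{-3\delta n_1/4}\lesssim1 .$$

Choose an odd smooth function $h:\Rdb\to[-1,1]$ which is $0$ on $[0,L]$ and $1$ on $[L+1/L,\infty)$, with $|h'|\lesssim L$ and $|h''|\lesssim L^2$. Let $A_n=\sum_xh(x/\sqrt n)\beta_n(x)\pi_{n,x}$. By (\ref{ratio}) and (\ref{pi}),
$$\|f(A_n-B_n)\|\lesssim\Psi\,\Edb V_n\le\Psi,\qquad n\ge n_0 .$$
Since $f$ is arbitrary, it remains to prove that $\|f(A_{n_1}-A_{n_0})\|\lesssim\Psi$.

For $n>n_0$, (\ref{pi}) gives $A_n-A_{n-1}=\sum_xd_n(x)\beta_n(x)\pi_{n,x}$, where
$$d_n(x)=h\Big(\frac x{\sqrt n}\Big)-\frac{n+x}{2n}\,h\Big(\frac{x-1}{\sqrt{n-1}}\Big)-\frac{n-x}{2n}\,h\Big(\frac{x+1}{\sqrt{n-1}}\Big).$$
Let $D_n$ be the set of integers $x$ with $\big||x|/\sqrt n-L\big|\le2/L$. Off $D_n$ the three values of $h$ coincide, so $d_n(x)=0$. On $D_n$ the last two arguments of $h$ are within $O(n^{-1/2})$ of the first. Their weighted mean is $(x/\sqrt n)\sqrt{1-1/n}$, which is within $O(L/n)$ of the first. So $|d_n(x)|\lesssim L^2/n$ by Taylor's formula.

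Put $\mu_n=(L^2/n)1_{D_n}$ for $n_0<n\le n_1$, and $\mu_n=0$ otherwise. By (\ref{ratio}),
$$\|f(A_{n_1}-A_{n_0})\|\lesssim\Psi\sum_n\Edb[\mu_n(\xi_n)V_n].$$
By Lemma \ref{dom} we need only show that $G_n(x)\lesssim1$ when $n_0<n\le n_1$ and $x\in D_n$.

Let $n_0<k<n$ and $y\in D_k$. Write $r=\sqrt{k/n}$, $\eta=y/\sqrt k$ and $\zeta=x/\sqrt n$. By (\ref{llt}) and its reverse,
$$\Pdb(\xi_k=y\mid\xi_n=x)=\frac{\beta_{2k}(2y)\,\beta_{2n-2k}(2x-2y)}{\beta_{2n}(2x)}\lesssim\frac{e^{-Q}}{\sqrt{k(1-r^2)}},$$
where
$$Q=\frac{\eta^2-2r\eta\zeta+\zeta^2}{1-r^2}-\zeta^2\ge\frac{\eta^2+\zeta^2}{1+r}-\zeta^2\ge L^2\,\frac{1-r}{1+r}-13 .$$
Here we used that $\eta^2,\zeta^2\in[L^2-4,L^2+5]$. Since $D_k$ has $O(\sqrt k/L)$ elements,
$$G_n(x)\lesssim\frac{L^2}n+\sum_{n_0<k<n}\frac{L}{k\sqrt{1-r^2}}\exp\Big(-L^2\,\frac{1-r}{1+r}\Big).$$
The terms with $r\le L^{-2}$ contribute $O(Le^{-L^2}\log n_1)$, which is $O(1)$ by the choice of $L$. Those with $L^{-2}<r\le\frac12$ contribute $O(Le^{-L^2/3}\log L)=O(1)$. In the remaining terms $k\ge n/4$, and $\frac{1-r}{1+r}\ge u/4$ where $u=1-r^2=(n-k)/n$. Their sum is therefore at most
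$$4L\int_0^\infty u^{-1/2}e^{-L^2u/4}\,du=8\sqrt\pi .$$
Thus $G_n(x)\lesssim1$.
\end{proof}

\section{Finite dimensional models}\label{model}

We now reverse the construction, still with $\kappa=\sqrt K=\sqrt{2-\delta}$. Let $p$ be an indeterminate, let $q=1-p$, and let $R_m=\Cdb[p]/((pq)^m)$. This is a product of two local rings, so it has a unique idempotent $e_m$ with $e_m(0)=0$ and $e_m(1)=1$. Write $g\mapsto\bar g$ for conjugation of the coefficients. On $V=R_m^4$ define
\begin{align*}
a(g_0,g_1,g_2,g_3)&=(pg_1,\,g_0,\,pg_3,\,g_2),\\
b(g_0,g_1,g_2,g_3)&=(q\bar g_2,\,-q\bar g_3,\,\bar g_0,\,-\bar g_1),\\
E(g_0,g_1,g_2,g_3)&=(g_0,0,0,g_3),
\end{align*}
and put $v=(1,0,0,0)$. Then $a$ and $E$ are complex linear, $b$ is conjugate linear, and
$$a^2=p,\quad b^2=q,\quad ab=-ba,\quad aE=(I-E)a,\quad bE=(I-E)b .$$
Let $\cA$ be the real algebra generated by $i,a,b,E$. It consists of the sums of terms $g\,a^\alpha b^\beta E$ and $g\,a^\alpha b^\beta(I-E)$, with $g\in R_m$ and $\alpha,\beta\in\{0,1\}$.

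A word $\omega$ with $j$ letters $a$ and $k$ letters $b$ has length $|\omega|=j+k$ and acts as $\pm a^jb^k$. This is zero if $j,k\ge2m$, so the number of nonzero words of length $n$ grows polynomially in $n$. Their norms also grow polynomially, since $p$ and $q$ have spectrum $\{0,1\}$. As $\kappa>1$, for any norm on $\cA$ we have
\begin{equation}\label{words}
\sum_\omega\kappa^{-|\omega|}\|\omega\|<\infty .
\end{equation}

Call a finite set $\Omega$ of words {\em prefix free} if no member is an initial (left) segment of another. A {\em tree sum} is a vector $\sum_{\omega\in\Omega}\kappa^{-|\omega|}c_\omega\,\omega v$, with $\Omega$ prefix free and $c_\omega\in\Cdb$, $|c_\omega|\le1$. The tree sums span $V$ and are bounded by (\ref{words}). We give $V$ the complex norm whose unit ball is their closed convex hull. The empty word shows that $\|v\|\le1$. If $x$ and $y$ are tree sums then so is $(ax+by)/\kappa$. Hence (\ref{key}) holds for $x,y\in V$.

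To estimate $\|e_mv\|$ we need a calculus lemma.

\begin{lemma}\label{calc}
Let $t\ge|y|$ be integers, let $W(\lambda)=(e^{\lambda y}/\cosh^t\lambda)^{1/2}$, and let $H\ge3$ and $0<\lambda_0<1$. Then
$$\int_{\lambda_0}^1|W(\lambda)-W(-\lambda)|\,\frac{d\lambda}\lambda\lesssim\frac H{\sqrt{\log H}}+\frac1H\int_{\lambda_0}^1\big(W(\lambda)^2+W(-\lambda)^2\big)\frac{d\lambda}\lambda .$$
\end{lemma}

\begin{proof}
We may assume that $y>0$. Then
$$|W(\lambda)-W(-\lambda)|/\lambda=W(\lambda)(1-e^{-\lambda y})/\lambda\le W(\lambda)\min\{y,1/\lambda\}.$$
The set where $W>H$ is accounted for by the last term in the statement. So we integrate only over the set where $\varphi:=\log W\le\log H$.

For $0\le\lambda\le y/2t$ we have $\varphi'\ge y/4$ and $0\le\varphi\le y\lambda/2$. Substituting $u=\varphi(\lambda)$, this range contributes at most $4\int_0^{\log H}e^u\min\{1,1/u\}\,du\lesssim H/\log H$.

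For $\lambda\ge y/2t$ we have $\min\{y,1/\lambda\}\le\sqrt t\,\min\{z,2/z\}$, where $z=y/\sqrt t$. On $[0,1]$ we have $\varphi''\le-t/5$, and $\varphi\le y\lambda/2-t\lambda^2/6\le z^2/2$. The set $\{\lambda\in[0,1]:\varphi\le\log H\}$ is a union of at most two intervals on which $\varphi$ is monotone. On each of these $\varphi(\lambda)\le\varphi(\lambda_*)-t(\lambda-\lambda_*)^2/10$, where $\lambda_*$ is the endpoint at which $\varphi$ is largest. So the integral of $W$ over this set is $\lesssim t^{-1/2}\min\{H,e^{z^2/2}\}$. The second range therefore contributes at most a constant times
$$\min\{z,2/z\}\,\min\{H,e^{z^2/2}\}.$$
This is at most $2H/\sqrt{\log H}$ if $z^2\ge\log H$, and at most $\sqrt{2H}$ otherwise.
\end{proof}

\begin{proposition}\label{big}
There exists $m$ such that $\|e_mv\|\gtrsim\Psi$.
\end{proposition}

\begin{proof}
The first coordinate of a tree sum is the class of a polynomial
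\begin{equation}\label{treep}
g(z)=\sum_{\omega\in\Omega}\kappa^{-|\omega|}c_\omega\,z^{j/2}(1-z)^{k/2},\qquad|c_\omega|\le1,
\end{equation}
where $\Omega$ is prefix free, and the letter counts $j,k$ of each $\omega\in\Omega$ are even. Put $\lambda_0=\delta^{1/4}$ and $z(\lambda)=e^\lambda/(2\cosh\lambda)$, and define
$$\chi(g)=\int_{\lambda_0}^1\big(g(z(\lambda))-g(z(-\lambda))\big)\frac{d\lambda}\lambda .$$
Note that $\int_{\lambda_0}^1d\lambda/\lambda=N/4$. Also, for an absolute constant $c>0$,
\begin{equation}\label{gamma}
\gamma(\lambda):=\frac{\sqrt{z(\lambda)}+\sqrt{1-z(\lambda)}}\kappa=\Big(\frac{1+1/\cosh\lambda}{2-\delta}\Big)^{1/2}\le1-c\sqrt\delta\qquad(|\lambda|\ge\lambda_0).
\end{equation}

Claim: $|\chi(g)|\lesssim N/\Psi$ for every $g$ as in (\ref{treep}).

To see this, read the steps $+1,-1$ of $(S_t)$ as letters $a,b$. Let $\tau$ be the time at which the word read so far lies in $\Omega$, or $\max_{\Omega}|\omega|$ if this never happens. This is a bounded stopping time. With $W_t(\lambda)=(e^{\lambda S_t}/\cosh^t\lambda)^{1/2}$ and $\rho=\sqrt2/\kappa$ we have
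$$|\chi(g)|\le\Edb\Big[\rho^\tau\int_{\lambda_0}^1|W_\tau(\lambda)-W_\tau(-\lambda)|\,\frac{d\lambda}\lambda\Big].$$
Let $t_0=\lceil1/\delta\rceil$. On the event $\tau\le t_0$ we have $\rho^\tau\lesssim1$. Also $W_t(\lambda)^2$ is a martingale, so $\Edb\,W_\tau(\lambda)^2=1$. By Lemma \ref{calc} with $H=\Psi$, this event contributes
$$\lesssim\Psi/\sqrt{\log\Psi}+N/\Psi\asymp N/\Psi .$$
For the other event, note that each step multiplies the conditional expectation of $\rho^tW_t(\lambda)$ by $\gamma(\lambda)$. By (\ref{gamma}) and optional stopping at $\max\{\tau,t_0\}$,
$$\Edb\big[\rho^\tau W_\tau(\lambda)1_{\{\tau>t_0\}}\big]\le\gamma(\lambda)^{t_0}\le e^{-c/\sqrt\delta}\qquad(|\lambda|\ge\lambda_0).$$
So the event $\tau>t_0$ contributes at most $Ne^{-c/\sqrt\delta}\lesssim1$. This proves the Claim.

Suppose that $\|e_mv\|<C$ for all $m$. Then $e_mv/C$ is interior to the unit ball, and so is a convex combination of tree sums. Thus $e_m$ is the class of a polynomial $g_m$, with $g_m/C$ a convex combination of polynomials (\ref{treep}).

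If $\Omega$ is prefix free and $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, then $\sum_{\Omega}\alpha^j\beta^k\le1$. Hence $|g_m|\le C$ on the open set
$$O=\{z\in\Cdb:|z|^{1/2}+|1-z|^{1/2}<\kappa\}.$$
By (\ref{gamma}), $O$ contains the segments $[0,z(-\lambda_0)]$ and $[z(\lambda_0),1]$. By Montel's theorem a subsequence of $(g_m)$ converges locally uniformly on $O$. Now $g_m$ vanishes to order $m$ at $0$, and $g_m-1$ vanishes to order $m$ at $1$. So the limit is $0$ on the first segment and $1$ on the second. Thus $\chi(g_m)\to N/4$ along the subsequence. The Claim gives $N/4\lesssim CN/\Psi$, that is, $C\gtrsim\Psi$.
\end{proof}

\section{Examples}\label{ex}

The module $V$ does not itself give a lower bound for $\Phi$, because a splitting may use maps which are not in $\cA$. We now build a space on which every operator has a symbol in $\cA$.

Let $v_1,\dots,v_d$ be a real basis of $V$. Let $M=V^d$, with the maximum norm and the diagonal action of $\cA$. Consider the following $d+2$ subspaces of $M$: the $d$ coordinate copies of $V$, the diagonal, and $\cA\,(v_1,\dots,v_d)$. They are $\cA$-invariant and have zero intersection. A real linear map preserving the first $d+1$ of them acts diagonally. If it also preserves the last one then it agrees with a member of $\cA$ on a basis of $V$. So the real linear maps preserving all of them are exactly the members of $\cA$. We label these subspaces $M_\nu$, $\nu\in F$, where $F\subset\Ndb$ is any set with $d+2$ elements.

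Fix once and for all a partition of $\Ndb$ into infinite sets $I_\nu$, $\nu\in\Ndb$. Put $r_l=4^{4^l}$, and
$$w^\nu_k=\sum_{l\in I_\nu,\ r_l\ge k}r_l^{-1/2},\qquad\phi_\nu(r)=\sum_{k=1}^rw^\nu_k=\sum_{l\in I_\nu}\min\{r,r_l\}\,r_l^{-1/2}.$$
Each sequence $w^\nu$ is positive and nonincreasing. Since $r_{l+1}=r_l^4$,
\begin{equation}\label{scales}
\phi_\nu(r_l)\ge r_l^{1/2},\qquad\phi_\mu(r_l)\lesssim r_l^{1/8}\qquad(l\in I_\nu,\ \mu\ne\nu).
\end{equation}
For a sequence $x=(x_n)$ in $M$ define
$$|x|_\nu=\sup\Big(\sum_kw^\nu_k\,{\rm dist}(x_{n_k}-x_{m_k},M_\nu)^2\Big)^{1/2},\qquad|x|=\sup_n\|x_n\|+\sum_{\nu\in F}|x|_\nu .$$
The first supremum is over all finite lists, in any order, of pairwise disjoint intervals $[m_k,n_k]$ in $\Ndb$. We call the distances appearing there {\em increments}. Let $\tilde J$ be the complex Banach space of sequences with $|x|<\infty$, and let $J$ be the closure of the finitely supported ones. The algebra $\cA$ acts boundedly on $J$, coordinatewise. For $u\in M$ let $s_nu=(u,\dots,u,0,0,\dots)$, with $n$ entries $u$. Clearly $\sup_n|s_nu|<\infty$.

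\begin{lemma}\label{bidual}
The real bidual of $J$ is canonically isomorphic to $\tilde J$, and $x\mapsto\lim_nx_n$ induces an isomorphism $J^{**}/J\cong M$.
\end{lemma}

\begin{proof}
The truncations to the first $n$ coordinates are uniformly bounded, since at most one interval in a list straddles the cut. An increment involves only two coordinates, so $|\sum_jx^j|_\nu^2\le2\sum_j|x^j|_\nu^2$ for disjointly supported $x^j$. Hence bounded block sequences are weakly null, and the natural basis of $J$ is shrinking. The bidual of a space with a shrinking basis consists of the sequences with uniformly bounded truncations \cite[Proposition 1.b.2]{LT}. Here this is $\tilde J$.

Since $\sum_kw^\nu_k=\infty$, each $x\in\tilde J$ is Cauchy modulo every $M_\nu$, and so converges in $M$. The constant sequences lie in $\tilde J$, and members of $J$ tend to $0$. It remains to see that a null sequence $x\in\tilde J$ is the limit of its truncations. If not, there are $\nu$ and $\epsilon>0$, and lists ${\mathcal L}_1,{\mathcal L}_2,\dots$, each to the right of the previous one, whose weighted sums of squared increments exceed $\epsilon$. The largest increment $\epsilon_j$ in ${\mathcal L}_j$ tends to $0$. Let $(\alpha_k)$ be the nonincreasing rearrangement of the increments from all these lists, so that $\sum_kw^\nu_k\alpha_k^2\le|x|_\nu^2$. Then $\epsilon<\sum_kw^\nu_k\min\{\alpha_k,\epsilon_j\}^2$ for all $j$, contradicting dominated convergence.
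\end{proof}

Let $J'$ be another such space, built from $M'$ and $F'$. A bounded real linear map $R:J\to J'$ induces, through $R^{**}$, a map $\sigma(R):M\to M'$. Explicitly,
\begin{equation}\label{symbol}
\sigma(R)u=\lim_k\lim_n\,(Rs_nu)_k .
\end{equation}
The assignment $\sigma$ is real linear, norm continuous and respects composition. It is the identity on $\cA$.

\begin{lemma}\label{rigid}
If $R:J\to J$ is bounded and real linear then $\sigma(R)\in\cA$. If $F\cap F'=\emptyset$ then $\sigma(R)=0$ for every bounded real linear $R:J\to J'$.
\end{lemma}

\begin{proof}
Set $M_\nu=M$ for $\nu\notin F$. Both assertions follow if we show that $\sigma(R)M_\nu\subset M'_\nu$ whenever $R:J\to J'$ and $\nu\in F'$. Suppose that $u\in M_\nu$, and that $u'=\sigma(R)u$ has distance $\eta>0$ from $M'_\nu$. The null sequences $y^n=Rs_nu$ converge coordinatewise to a sequence $y$ with limit $u'$.

Given $r\in\Ndb$ and $\epsilon>0$, choose $k_0<n_1<k_1<\dots<n_{2r}<k_{2r}$ in turn so that
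$$\|y_{k_l}-u'\|<\epsilon,\qquad\|y^{n_j}_{k_l}-y_{k_l}\|<\epsilon\ \ (j>l),\qquad\|y^{n_j}_{k_l}\|<\epsilon\ \ (j\le l).$$
Let $z=\sum_{j=1}^{2r}(-1)^js_{n_j}u$. Then $(Rz)_{k_l}$ is within $4r\epsilon$ of $u'$ for $l$ odd, and within $4r\epsilon$ of $0$ for $l$ even. For small $\epsilon$, the $r$ intervals $[k_{2l-1},k_{2l}]$ give $|Rz|\ge\frac\eta2\,\phi_\nu(r)^{1/2}$.

On the other hand $z$ takes only the values $0$ and $u$, and has $2r$ jumps. So $|z|_\nu=0$, and $|z|_\mu^2\le\|u\|^2\phi_\mu(2r)\le2\|u\|^2\phi_\mu(r)$ for $\mu\ne\nu$. Taking $r=r_l$ with $l\in I_\nu$ large, (\ref{scales}) contradicts the boundedness of $R$.
\end{proof}

We renorm $J$ so that (\ref{key}) holds. Let $|x|'$ be the infimum of $\max_\omega|x_\omega|$ over all finite representations $x=\sum_\omega\kappa^{-|\omega|}\omega x_\omega$, where the $\omega$ are distinct words and $x_\omega\in J$. By (\ref{words}) this is a complex norm equivalent to $|\cdot|$. It satisfies (\ref{key}), as one sees by prefixing $a$ to the words for $x$ and $b$ to those for $y$. Let $\hat v=(v,0,\dots,0)\in M$, and set
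$$\|x\|=\max\big\{\sup_n\|x_n\|,\ \epsilon|x|'\big\},$$
with $\epsilon>0$ so small that $\|s_n\hat v\|\le1$ for all $n$. This equivalent norm also satisfies (\ref{key}). Using it, define
\begin{equation}\label{XY}
X={\rm Min}(EJ),\qquad Y={\rm Min}((I-E)J).
\end{equation}
The map $a+b$ has square $I$ and interchanges $X$ and $Y$. By Proposition \ref{ab}, it restricts to a real complete isomorphism $T:X\to Y$ with $\|T\|_{\cb},\|T^{-1}\|_{\cb}\le\kappa$.

\begin{theorem}\label{lower}
The spaces {\rm (\ref{XY})} satisfy $s(X,Y)\ge\|e_mv\|$. Consequently
$$\Phi(K)\asymp\Big(\log\frac1{2-K}\Big)^{1/2}\Big(\log\log\frac1{2-K}\Big)^{1/4}\qquad\text{as } K\uparrow2 .$$
\end{theorem}

\begin{proof}
Suppose that $\alpha:X\to X_+\oplus^\infty X_-$ is a bounded complex isomorphism, and that $Y$ is isomorphic to $X_+\oplus^\infty\overline{X_-}$. Let $P$ be the idempotent on $X$ corresponding to $X_+$, so that $\|P\|\le\|\alpha\|\|\alpha^{-1}\|$. Then $P=R_2R_1$ and $I_X-P=R_4R_3$, for bounded maps $R_1,R_3:X\to Y$ and $R_2,R_4:Y\to X$. Here $R_1,R_2$ are complex linear and $R_3,R_4$ are conjugate linear. Extend all these maps to $J$ by zero on the other summand.

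By Lemma \ref{rigid}, $\sigma(R_1)$ is a complex linear member of $(I-E)\cA E$, so it has the form $g_1aE$ with $g_1\in R_m$. In the same way
$$\sigma(R_2)=g_2\,a(I-E),\qquad\sigma(R_3)=g_3\,bE,\qquad\sigma(R_4)=g_4\,b(I-E).$$
Hence $\sigma(P)=gE$, where $g=pg_1g_2$ and $1-g=q\bar g_3g_4$. Thus $g$ is an idempotent with $g(0)=0$ and $g(1)=1$, and so $g=e_m$. By (\ref{symbol}),
$$\|e_mv\|=\|\sigma(P)\hat v\|\le\sup_n\|Ps_n\hat v\|\le\|P\| .$$
This proves the first assertion. The second follows from it, Proposition \ref{big} and Theorem \ref{upper}.
\end{proof}

Since $\Phi$ is nondecreasing, $\Phi(K)=\infty$ for $K\ge2$, which completes the proof of (\ref{main1}). Finally we show that at $K=2$ there may be no splitting at all.

\begin{theorem}\label{two}
There is a family of continuum many separable minimal complex operator spaces such that any two distinct members $X,Y$ satisfy the following.
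\begin{enumerate}
\item There is a real complete isomorphism $X\to Y$ of distortion $2$.
\item There are no complex Banach spaces $X_+,X_-$ with $X$ isomorphic to $X_+\oplus X_-$ and $Y$ isomorphic to $X_+\oplus\overline{X_-}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $l\in\Ndb$ use Proposition \ref{big} to choose $K<2$ and $m$ with $\|e_mv\|\ge l$. Let $X_l,Y_l,T_l,\cA_l$ be the resulting objects, built with pairwise disjoint label sets $F_l$. For $A\subset\Ndb$ let $X_A$ be the $c_0$-sum whose $l$th summand is $X_l$ if $l\in A$, and $Y_l$ otherwise. This is a separable minimal operator space. Let $A$ range over a family of continuum many infinite sets with pairwise finite intersections, and let $A\ne B$ be two members. Using $T_l$, $T_l^{-1}$ or the identity on each summand gives a real isomorphism $X_A\to X_B$ which, with its inverse, has cb norm at most $\sqrt2$.

Let $Z$ be the $c_0$-sum of the spaces $Z_l=X_l\oplus^\infty Y_l$, with coordinate projections $Q_l$. For a bounded real linear $R$ on $Z$ put $\sigma_l(R)=\sigma(Q_lR|_{Z_l})\in\cA_l$. We claim that $\sigma_l$ is multiplicative.

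First, $\sum_kQ_lRQ_k$ converges in norm to $Q_lR$. Otherwise there is a bounded disjointly supported sequence $(z_j)$ in $Z$ with $\inf_j\|Q_lRz_j\|>0$. Then $\sum_jQ_lRz_j$ is weakly unconditionally Cauchy but divergent. By the Bessaga--Pe\l czy\'nski theorem \cite[Proposition 2.e.4]{LT}, a space with such a series contains $c_0$. But $Z_l^{**}$ is separable by Lemma \ref{bidual}, so this is impossible. Thus $Q_lRR'Q_l=\sum_kQ_lRQ_kR'Q_l$ in norm, for any bounded $R'$. The terms with $k\ne l$ have symbol $0$ by Lemma \ref{rigid}, and the claim follows.

Suppose that (2) fails for $X_A$ and $X_B$. As in the last proof we obtain a bounded idempotent $P$ on $X_A$ and maps $R_1,\dots,R_4$, which we extend by zero to $Z$. If $l\in A\setminus B$, the $l$th summands of $X_A$ and $X_B$ are $X_l$ and $Y_l$. So that proof, with $\sigma_l$ in place of $\sigma$, gives $\|P\|\ge l$. Since $A\setminus B$ is infinite, this is a contradiction. Thus (2) holds. By Theorem \ref{thsplit}, the isomorphism above then has distortion exactly $2$.
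\end{proof}

\begin{thebibliography}{99}

\bibitem{Amir} D. Amir, {\em On isomorphisms of continuous function spaces,} Israel J. Math. {\bf 3} (1965), 205--210.

\bibitem{Beh} E. Behrends, {\em Isomorphic Banach--Stone theorems and isomorphisms which are close to isometries,} Pacific J. Math. {\bf 133} (1988), 229--250.

\bibitem{B} D. P. Blecher, {\em Real operator spaces and operator algebras,} arXiv:2303.17050.

\bibitem{BCK} D. P. Blecher, A. Cecco and M. Kalantar, {\em Real structure in operator spaces, injective envelopes and $G$-spaces,} arXiv:2303.17054.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules---an operator space approach,} Oxford Univ. Press, 2004.

\bibitem{BR} D. P. Blecher and T. B. Russell, {\em Real operator systems,} arXiv:2502.12126.

\bibitem{Bou} J. Bourgain, {\em Real isomorphic complex Banach spaces need not be complex isomorphic,} Proc. Amer. Math. Soc. {\bf 96} (1986), 221--226.

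\bibitem{Bre} S. Brenner, {\em Endomorphism algebras of vector spaces with distinguished sets of subspaces,} J. Algebra {\bf 6} (1967), 100--114.

\bibitem{Cam} M. Cambern, {\em On isomorphisms with small bound,} Proc. Amer. Math. Soc. {\bf 18} (1967), 1062--1066.

\bibitem{CL} P. G. Casazza and R. H. Lohman, {\em A general construction of spaces of the type of R. C. James,} Canad. J. Math. {\bf 27} (1975), 1263--1270.

\bibitem{CF} W. Cuellar Carrera and V. Ferenczi, {\em On complex structures and uniqueness of algebra norms in Banach spaces,} arXiv:2602.05045.

\bibitem{F} V. Ferenczi, {\em Uniqueness of complex structure and real hereditarily indecomposable Banach spaces,} Adv. Math. {\bf 213} (2007), 462--488.

\bibitem{FG} V. Ferenczi and E. M. Galego, {\em Even infinite-dimensional real Banach spaces,} J. Funct. Anal. {\bf 253} (2007), 534--549.

\bibitem{James} R. C. James, {\em Bases and reflexivity of Banach spaces,} Ann. of Math. {\bf 52} (1950), 518--527.

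\bibitem{Kal} N. J. Kalton, {\em An elementary example of a Banach space not isomorphic to its complex conjugate,} Canad. Math. Bull. {\bf 38} (1995), 218--222.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach spaces I,} Springer, 1977.

\bibitem{RR} \'E. Ricard and J. Roydor, {\em A noncommutative Amir--Cambern theorem for von Neumann algebras and nuclear $C^*$-algebras,} J. Funct. Anal. {\bf 267} (2014), 1121--1136.

\bibitem{ROnr} Z.-J. Ruan, {\em On real operator spaces,} Acta Math. Sinica {\bf 19} (2003), 485--496.

\bibitem{RComp} Z.-J. Ruan, {\em Complexifications of real operator spaces,} Illinois J. Math. {\bf 47} (2003), 1047--1062.

\bibitem{Sharma} S. Sharma, {\em Real operator algebras and real completely isometric theory,} Positivity {\bf 18} (2014), 95--118.

\end{thebibliography}

\end{document}
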